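# Exact variance and asymptotic normality under randomized systematic sampling using U-statistics

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomized systematic sampling is one of the oldest and most widely used ways to select a sample with unequal probabilities. Confidence intervals under this design assume that the Horvitz–Thompson estimator is approximately normal, with a variance given by an approximation developed for a fixed sample size or for another design. To our knowledge, neither assumption has been proved for a growing sample. We write the estimator as an orthogonal series of population U-statistics whose kernels contain the indicators of the random ordering. This gives its exact variance and a variance bound that holds for all inclusion probabilities. Under standard regularity conditions, we then determine exactly when the estimator is asymptotically normal. If the sampling fraction vanishes, it always is, and the usual variance estimator is consistent. Otherwise, normality holds if and only if an explicit arithmetic condition is met. Even then, the approximations of Hartley and Rao and of Hájek can understate the variance by an arbitrarily large factor. We derive the correct variance and a consistent estimator of it, and illustrate the results in a population with two groups.

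## 1 Introduction

Surveys often select units with probability proportional to a measure of size. A statistical office may sample villages in proportion to their population, and an auditor may sample invoices in proportion to their value. The analysis is usually *design-based*: outcomes are fixed numbers, and all uncertainty comes from the selection of the sample.

Formally, let units $i=1,\dots,N$ have outcomes $y_i$ and inclusion probabilities $p_i\in(0,1)$, where $\sum_i p_i=n$ is an integer. Write $f=n/N$ for the sampling fraction, $S$ for the sample, and $I_i$ for the indicator that $i\in S$. The estimator of Horvitz and Thompson (1952) for the total $Y=\sum_i y_i$ is $\hat Y=\sum_i y_iI_i/p_i$. When the sample size is fixed, its error is

$$
\hat Y-Y=\sum_{i}a_i(I_i-p_i),\qquad a_i=\frac{y_i}{p_i}-\frac Yn. \tag{1}
$$

*Randomized systematic sampling* (Madow, 1949; Goodman and Kish, 1950) attains any prescribed $p_i$. The units are shuffled and laid end to end as intervals of lengths $p_i$, beginning at a uniform point of $[0,1)$. A unit is selected if its interval contains an integer.

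The design is easy to carry out but hard to analyse, because each $I_i$ depends discontinuously on every unit that precedes it. Connor (1966) gave the joint inclusion probabilities as a sum over subsets of the population. In practice, the variance is replaced by one of

$$
\sigma^2=\sum_i p_ia_i^2,\qquad V_{HR}=\sum_i p_i\Big(1-\frac{n-1}{n}p_i\Big)a_i^2,\qquad V_{H}=\min_{c}\sum_i p_i(1-p_i)(a_i-c)^2 .
$$

The first is the variance under sampling with replacement. Hartley and Rao (1962) derived the second by letting $N\to\infty$ with $n$ fixed. Hájek (1964) derived the third for rejective sampling. Approximations of this type are applied to randomized systematic sampling on the grounds that it has high entropy (Brewer and Donadio, 2003).

Central limit theorems are available for the other classical designs. These include rejective sampling (Hájek, 1964), successive sampling (Rosén, 1972), Sampford sampling (Víšek, 1979), the Rao–Hartley–Cochran method (Ohlsson, 1986) and pivotal sampling (Chauvet and Le Gleut, 2021). More general arguments require closeness to the rejective design (Berger, 1998) or negative dependence (Brändén and Jonasson, 2012). Randomized systematic sampling need not have either property. We know of no central limit theorem for it, apart from the case of equal probabilities, where it reduces to simple random sampling.

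In this paper, we give a necessary and sufficient condition for asymptotic normality, assuming that the $p_i$ are of comparable size and that a Lindeberg condition holds. The result justifies standard practice when $f\to0$. When $f$ does not vanish, all three approximations above can be wrong to first order, and the limit need not be normal.

Our U-statistic reading of the estimator follows an idea of Dharamshi, Gao and Wakefield (2025). To find the exact variance of a model-assisted estimator, they place the sampling indicators inside a kernel. This produces a U-statistic over the whole population, to which an orthogonal decomposition (Hoeffding, 1948) can be applied with little use of higher-order inclusion probabilities. Their estimator is complicated, and their variance estimator is built for a design with independent indicators. Here the estimator is simple and the design is the difficulty, and the indicators that *generate* the design appear inside the kernel. The proofs rest mainly on two older tools: Fourier expansion in a uniform start (Kendall, 1948), and martingale approximation by subtracting a telescoping sum (Gordin and Lifšic, 1978).

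Section 2 develops the representation and the exact variance. Section 3 treats vanishing sampling fractions, and Section 4 treats non-vanishing ones. Section 5 works through an example, and Section 6 is a discussion. All proofs are in the appendix.

## 2 Representing the Horvitz–Thompson estimator with U-statistics

### 2.1 Connection to U-statistics

Let $U,T_1,\dots,T_N$ be independent and uniform on $[0,1)$. We order the units by their labels $T_i$ and use $U$ as the start, so that

$$
X(t)=U+\sum_l p_l1\{T_l<t\},\qquad I_i=\lfloor X(T_i)+p_i\rfloor-\lfloor X(T_i)\rfloor .
$$

Then $\sum_iI_i=n$ and $E[I_i\mid T_1,\dots,T_N]=p_i$. In this section, $a$ is any real vector and $D=\sum_ia_i(I_i-p_i)$.

Write $e(x)=\exp(2\pi\mathrm ix)$. For each integer $k$, define

$$
w_{ik}=e(kp_i)-1,\qquad W_k=\sum_iw_{ik},\qquad A_k=\sum_ia_iw_{ik},\qquad \Lambda_k=\sum_i|w_{ik}|^2 .
$$

With $\|\cdot\|$ the Euclidean norm, the identity $|w_{ik}|^2=-2\operatorname{Re}w_{ik}$ and the Cauchy–Schwarz inequality give

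$$
\Lambda_k=-2\operatorname{Re}W_k\le2|W_k|,\qquad |A_k|\le\|a\|\Lambda_k^{1/2}. \tag{2}
$$

Finally, let

$$
Z_k(t)=\prod_l\big(1+w_{lk}1\{T_l<t\}\big),
$$

so that $e(kX(t))=e(kU)Z_k(t)$. The first result expresses $D$ through these products.

**Lemma 1.** *The error has the orthogonal expansion*

$$
D=\sum_{k\ne0}\frac{e(kU)}{2\pi\mathrm ik}F_k,\qquad F_k=\sum_ia_iw_{ik}Z_k(T_i)=\sum_{c=1}^N\ \sum_{|B|=c}a_{\operatorname{last}(B)}\prod_{l\in B}w_{lk}, \tag{3}
$$

*where $B$ ranges over subsets of the population and $\operatorname{last}(B)$ is the member of $B$ with the largest label.*

**Remark 1.** Up to normalisation, the sum over $|B|=c$ is a degree-$c$ U-statistic in the independent labels, taken over the whole population. The dependent indicators $I_i$ no longer appear.

### 2.2 Exact variance

Given two labels, the units that fall between them form a Bernoulli sample. This makes the second moment of $F_k$ explicit.

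**Theorem 1 (Exact variance).** *For all $p$ and $a$,*

$$
\operatorname{Var}(D)=\sum_ia_i^2p_i(1-p_i)-\frac1{2\pi^2}\sum_{k\ge1}\frac1{k^2}\operatorname{Re}\sum_{i\ne j}a_ia_jw_{ik}w_{jk}\int_0^1\prod_{l\ne i,j}(1+tw_{lk})\,dt .
$$

To control each term of (3), we use a difference estimator. The sum $\sum_iw_{ik}Z_k(T_i)$ telescopes to $e(kn)-1=0$, so any multiple of it can be subtracted from $F_k$. Set $b_k=A_k/W_k$, with $b_k=0$ if $W_k=0$, and let $v_k$ be the vector with entries $v_{ik}=(a_i-b_k)w_{ik}$. Then

$$
F_k=\sum_iv_{ik}Z_k(T_i),\qquad \sum_iv_{ik}=0. \tag{4}
$$

The vector $v_k$ does not change if a constant is added to $a$. When $W_k\neq0$, expanding the square and using $|w_{ik}|^2=-2\operatorname{Re}w_{ik}$ gives

$$
\|v_k\|^2=\sum_ia_i^2|w_{ik}|^2+2\operatorname{Re}\frac{A_k^2}{W_k}. \tag{5}
$$

Because its coefficients sum to zero, the sum in (4) behaves like a martingale. This leads to the following bound, in which $p_{\max}=\max_ip_i$.

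**Theorem 2 (A universal variance bound).** *For all $p$ and $a$,*

$$
\operatorname{Var}(D)\le\min(12,\ 63\,p_{\max})\,\|a\|^2 .
$$

*The bound also holds when some $p_i\ge1$, in which case $I_i$ counts the selections of unit $i$.*

**Remark 2.** The case $p_i\ge1$ covers systematic resampling in particle filters, which can be inconsistent when the order is fixed (Douc, Cappé and Moulines, 2005; Gerber, Chopin and Whiteley, 2019). After a shuffle, Theorem 2 shows that the average of a bounded function $\varphi$ over $N$ resampled particles has variance at most $12\|\varphi\|_\infty^2/N$, whatever the weights.

## 3 Revisiting the Hartley–Rao regime

From now on, $a$ is the vector in (1), so that $D=\hat Y-Y$ and $\sum_ip_ia_i=0$. We consider a sequence of populations with $\sigma>0$ that satisfies two conditions.

- **(C1)** For a constant $c_0>0$ and all $i$, $\;c_0f\le p_i\le\min(f/c_0,\ 1-c_0)$.
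- **(C2)** For every $\epsilon>0$, $\;\sum_ip_ia_i^21\{|a_i|>\epsilon\sigma\}=o(\sigma^2)$.

The second is the usual Lindeberg condition, and it implies $n\to\infty$. Our first limit theorem covers small sampling fractions.

**Theorem 3 (Vanishing sampling fractions).** *Suppose that (C1) and (C2) hold and $f\to0$. Then*

$$
\frac{\hat Y-Y}{\sigma}\xrightarrow{d}N(0,1),\qquad\frac{\operatorname{Var}(\hat Y)}{\sigma^2}\to1,\qquad\frac1{\sigma^2}\sum_{i\in S}\Big(\frac{y_i}{p_i}-\frac{\hat Y}n\Big)^2\xrightarrow{P}1 .
$$

**Remark 3.** There is no restriction on the rate at which $f$ vanishes, or on the arithmetic structure of the $p_i$. Since $V_{HR}\sim V_H\sim\sigma^2$ in this regime, all three approximations are valid to first order.

## 4 Normality and variance estimation for non-vanishing sampling fractions

When $f$ stays away from zero, a single term of (3) can carry a fixed share of the variance. If $|W_k|$ is large, then $Z_k(t)$ moves rapidly around the unit circle and the term averages out to a Gaussian contribution. If $|W_k|$ is bounded, then $Z_k(t)$ moves slowly and no averaging occurs. The following condition says that the outcome has no appreciable component along the slow terms:

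$$
\frac{|A_k|}{(1+|W_k|)\,\|a\|}\to0\qquad\text{for every fixed }k\ge1. \tag{6}
$$

Define

$$
V=\sum_ia_i^2p_i(1-p_i)+\frac1{\pi^2}\sum_{k\ge1}\frac1{k^2}\operatorname{Re}\frac{A_k^2}{W_k-1}. \tag{7}
$$

**Theorem 4 (Non-vanishing sampling fractions).** *Suppose that (C1) and (C2) hold and $\liminf f>0$.*

*(i) If (6) holds, then $\operatorname{Var}(\hat Y)/V\to1$ and $(\hat Y-Y)/\sqrt V\xrightarrow{d}N(0,1)$.*

*(ii) If (6) fails, then along a subsequence $(\hat Y-Y)/\|a\|$ converges in law to $G+L$. Here $G$ is a non-degenerate centred normal variable, and $L$ is independent of $G$, non-degenerate and bounded on one side. This limit is not normal.*

If $f\to0$, then $|W_k|\ge4kn\to\infty$ for each fixed $k\ge1$, and (6) follows from (2). Passing to subsequences in Theorems 3 and 4 therefore gives a single criterion.

**Corollary 1.** *Under (C1) and (C2), $(\hat Y-Y)/\operatorname{Var}(\hat Y)^{1/2}\xrightarrow{d}N(0,1)$ if and only if (6) holds.*

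**Remark 4.** Condition (6) holds whenever $|W_k|\to\infty$ for all $k\ge1$, which can be checked from the design alone. It also holds when all the $p_i$ are multiples of $1/q$ for a fixed integer $q$. In that case, the non-zero $|w_{ik}|$ are bounded below, so $|A_k|\le C\|a\|_\infty|W_k|$, and (C2) gives $\|a\|_\infty=o(\|a\|)$. Failure requires probabilities that are close to such a lattice without lying on it.

The variance (7) can be estimated without joint inclusion probabilities. Put $\hat a_i=y_i/p_i-\hat Y/n$ and $\hat A_k=\sum_{i\in S}\hat a_iw_{ik}/p_i$, and let

$$
\hat V=\sum_{i\in S}\hat a_i^2(1-p_i)+\frac1{\pi^2}\sum_{k\ge1}\frac1{k^2}\operatorname{Re}\frac{\hat A_k^2}{W_k-1}.
$$

**Proposition 1.** *Under the conditions of Theorem 4(i), $\hat V/V\xrightarrow{P}1$. Normal intervals based on $\hat V$ therefore have asymptotically exact coverage.*

## 5 Case study: a population with two groups

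### 5.1 Context and setup

We now compare the true variance with the classical approximations in a population where every quantity has a closed form. Let $N=2n$. Half of the units have $p_i=p$ and $y_i/p_i=1$. The other half have $p_i=1-p$ and $y_i/p_i=-1$. To first order,

$$
V_H=Np(1-p),\qquad V_{HR}=Np(1-p)\{1+(2p-1)^2\},\qquad\sigma^2=2Np(1-p).
$$

### 5.2 Results

First fix $p\in(0,1)$. We have $W_k=-N(1-\cos2\pi kp)$, which is either zero or of order $N$, so (6) holds. Since $v_k$ is unaffected by centring, we may evaluate (5) with $a_i=\pm1$. Then $A_k=\mathrm iN\sin2\pi kp$, and for $kp\notin\mathbb Z$,

$$
\|v_k\|^2=2N(1-\cos2\pi kp)+2N(1+\cos2\pi kp)=4N .
$$

Terms with $kp\in\mathbb Z$ vanish. By (5), (7) and dominated convergence, $V/N$ tends to $\sum_{k:\,kp\notin\mathbb Z}(\pi k)^{-2}$, where $k$ takes both signs. Hence

$$
\frac{\operatorname{Var}(\hat Y)}N\to\begin{cases}\tfrac13(1-q^{-2})&\text{if $p$ is rational with denominator $q$ in lowest terms},\\[2pt] \tfrac13&\text{if $p$ is irrational}.\end{cases}
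$$

The table reports these limits, together with the limiting coverage of a nominal 95% interval that uses $V_H$.

| $p$ | $\operatorname{Var}(\hat Y)/N$ | $V_H/N$ | $V_{HR}/N$ | $\sigma^2/N$ | Coverage |
|---|---|---|---|---|---|
| $1/2$ | 0.250 | 0.250 | 0.250 | 0.500 | 0.95 |
| $0.49$ | 0.333 | 0.250 | 0.250 | 0.500 | 0.91 |
| $1/3$ | 0.296 | 0.222 | 0.247 | 0.444 | 0.91 |
| $0.1$ | 0.330 | 0.090 | 0.148 | 0.180 | 0.69 |

The limiting variance is discontinuous at every rational $p$. Moving from $p=0.5$ to $p=0.49$ raises it by a third. As $p\to0$, it tends to $1/3$ while all three approximations tend to zero. The design can therefore be arbitrarily less efficient than sampling with replacement.

Next let $p=1/2+c/\sqrt N$ with $c\ne0$. Conditions (C1) and (C2) hold, but $W_2\to-8\pi^2c^2$ and $A_2/\|a\|\to4\pi\mathrm ic$. Thus (6) fails and $\hat Y$ is not asymptotically normal, although the outcomes are bounded and the probabilities are asymptotically equal.

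## 6 Discussion

Shuffling before systematic selection is meant to remove the influence of the order of the frame. Theorems 2 and 3 confirm that it does so in two senses: the variance is always controlled, and small sampling fractions lead to ordinary normal inference. Theorem 4 shows that some dependence survives at larger fractions, through the fractional part of the cumulated probabilities. For heavily sampled populations, $\hat V$ accounts for this dependence, and the numbers $W_k$ show before sampling whether normality is at risk.

Several questions remain. We give no rate of convergence, and a sharp rate would have to depend on the $|W_k|$. Condition (C1) excludes probabilities of very different orders, for which we prove only Theorems 1 and 2. We also do not construct intervals for the non-normal case. Finally, the representation (3) may be useful for multistage designs and for the successive resampling steps of a particle filter.

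## A Proofs

We write $\|\cdot\|_{L^r}$ for norms of random variables and $\|\cdot\|_\infty$ for the largest absolute entry of a vector. Products of vectors are entrywise, and $w_k=(w_{ik})_i$. The constant $C$ does not depend on $N$ and may change between lines. We use two standard martingale central limit theorems.

- **(M1)** (McLeish, 1974.) If a martingale difference array satisfies $E\max_jM_j^2\to0$ and $\sum_jM_j^2\xrightarrow{P}1$, then $\sum_jM_j\xrightarrow{d}N(0,1)$.
- **(M2)** (Rebolledo, 1980; Helland, 1982.) Consider square-integrable martingales on $[0,1]$ that start at zero. Suppose that the predictable variation satisfies $\langle M\rangle_1\xrightarrow{P}\tau$ for a constant $\tau$. Suppose also that, for every $\epsilon>0$, the expected sum of squares of the jumps larger than $\epsilon$ in absolute value tends to zero. Then $M_1\xrightarrow{d}N(0,\tau)$.

### A.1 Proof of Lemma 1

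The function $\psi(s)=\tfrac12-s+\lfloor s\rfloor$ has Fourier series $\sum_{k\ne0}e(ks)/(2\pi\mathrm ik)$. Therefore

$$
I_i-p_i=\psi(X(T_i)+p_i)-\psi(X(T_i))=\sum_{k\ne0}\frac{e(kU)}{2\pi\mathrm ik}\,w_{ik}Z_k(T_i)
$$

in $L^2$. Multiplying by $a_i$ and summing gives the first form of (3). Expanding the product $Z_k(T_i)$ gives the second. The terms are orthogonal because $U$ is uniform and independent of the labels. ∎

### A.2 Proof of Theorem 1

By Lemma 1, $\operatorname{Var}(D)=\sum_{k\ne0}E|F_k|^2/(4\pi^2k^2)$. Parseval's identity gives $\sum_{k\ne0}|w_{ik}|^2/(4\pi^2k^2)=p_i(1-p_i)$, which accounts for the diagonal terms.

For $i\ne j$, view the labels as points on a circle. Since $\prod_le(kp_l)=1$,

$$
Z_k(T_i)\overline{Z_k(T_j)}=e(kp_j)\prod_{l\in B}e(kp_l),
$$

where $B$ is the set of other units whose labels lie on the arc running forward from $T_j$ to $T_i$. The length $t$ of this arc is uniform. Given $T_i$ and $T_j$, each other unit belongs to $B$ independently with probability $t$. As $\bar w_{jk}e(kp_j)=-w_{jk}$, the $(i,j)$ term of $E|F_k|^2$ is

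$$
-a_ia_jw_{ik}w_{jk}\int_0^1\prod_{l\ne i,j}(1+tw_{lk})\,dt .
$$

Combining the conjugate terms $k$ and $-k$ completes the proof. ∎

### A.3 A martingale decomposition

Fix an integer $m\ge1$, and divide $[0,1)$ into $m$ equal cells. Only the proof of Theorem 4(ii) needs $m>1$. Let $\mathcal F_0$ be generated by $U$ and the cells containing the labels. Let $\mathcal F_t$ additionally record the labels in $[0,t]$.

Write $h(t)$ for the distance from $t$ to the right end of its cell, and set

$$
\lambda_i(t)=\frac{1\{t\le T_i<t+h(t)\}}{h(t)},\qquad\mu_i(t)=1\{T_i\le t\}-\int_0^t\lambda_i .
$$

The $\mu_i$ are orthogonal martingales with predictable variations $\int_0^t\lambda_i$, and $E\lambda_i(t)=1$. The process $Z_k$ is predictable and has modulus one.

For $v\in\mathbb C^N$, put $\rho_v(t)=\sum_iv_i(\lambda_i(t)-1)$. For an interval $\Delta=[s,t)$, we have the exact identity

$$
\sum_{i:\,T_i\in\Delta}v_iZ_k(T_i)=\underbrace{\sum_iv_i\int_\Delta Z_k\,d\mu_i}_{M_k(v;\Delta)}+\Big(\sum_iv_i\Big)\int_\Delta Z_k+\underbrace{\int_\Delta Z_k\,\rho_v}_{R_k(v;\Delta)} . \tag{8}
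$$

We omit $\Delta$ when it equals $[0,1)$.

**Lemma 2.** *For all $k$, $v$ and $\Delta=[s,t)$:*

*(a) $\|M_k(v;\Delta)\|_{L^2}=\|v\||\Delta|^{1/2}$ and $\|R_k(v;\Delta)\|_{L^2}\le\|v\|\int_\Delta h^{-1/2}$. For $m=1$, the latter is at most $2\|v\||\Delta|^{1/2}$.*

*(b) $\|Z_k(t)-Z_k(s)\|_{L^2}\le|W_k||\Delta|+3(\Lambda_k|\Delta|)^{1/2}$.*

*(c) $\|\int_\Delta Z_k\|_{L^2}\le C(1+|W_k|)^{-1/2}$.*

*(d) $\|R_k(v)\|_{L^2}\le C_m\|v\|(1+|W_k|)^{-1/32}$.*

*Proof.* The first claim in (a) is the martingale isometry. The variables $\lambda_i(t)-1$ are independent and centred, with second moment at most $h(t)^{-1}$ and fourth moment at most $h(t)^{-3}$. Hence

$$
\|\rho_v(t)\|_{L^2}\le\|v\|h(t)^{-1/2},\qquad\|\rho_v(t)\|_{L^4}\le2\|v\|h(t)^{-3/4}.
$$

Minkowski's inequality gives the rest of (a).

Next apply (8) with $m=1$ and $v=w_k$. The left side telescopes to $Z_k(t)-Z_k(s)$, which proves (b). Solving the same identity for the middle term gives $|W_k|\,\|\int_\Delta Z_k\|_{L^2}\le2+3\Lambda_k^{1/2}$. Together with (2) and the trivial bound of one, this proves (c).

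For (d), divide each cell into $r$ equal pieces. If $t'$ is the left end of the piece containing $t$, then

$$
\|\rho_v(t)-\rho_v(t')\|_{L^2}^2=\|v\|^2\,\frac{t-t'}{h(t)h(t')}\le\|v\|^2r^{-1/2}h(t)^{-3/2}.
$$

Replacing $\rho_v(t)$ by $\rho_v(t')$ in $R_k(v)$ therefore changes it by at most $C_m\|v\|r^{-1/4}$ in $L^2$.

On each of the $mr$ pieces $\Delta$, we have $\|\rho_v(t')\|_{L^4}\le C_m\|v\|r^{3/4}$. Also $\|\int_\Delta Z_k\|_{L^4}\le\|\int_\Delta Z_k\|_{L^2}^{1/2}$, because the integral has modulus at most one. Hölder's inequality and (c) give

$$
\|R_k(v)\|_{L^2}\le C_m\|v\|\big\{r^{-1/4}+r^{7/4}(1+|W_k|)^{-1/4}\big\}.
$$

Take $r=\lceil(1+|W_k|)^{1/8}\rceil$. ∎

By (4) and (8),

$$
F_k=M_k(v_k)+R_k(v_k). \tag{9}
$$

### A.4 Proof of Theorem 2

By (2), $|b_k|\Lambda_k^{1/2}\le\|a\|\Lambda_k/|W_k|\le2\|a\|$. Since $\|aw_k\|\le2\|a\|$, it follows that $\|v_k\|\le4\|a\|$.

Suppose that $1\le k\le1/(4p_{\max})$. Then $\sin2\pi kp_i\ge4kp_i$, so

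$$
|W_k|\ge4kn. \tag{10}
$$

Also $\Lambda_k\le4\pi^2k^2p_{\max}n$ and $\|aw_k\|\le2\pi kp_{\max}\|a\|$. These give $\|v_k\|\le(2\pi+\pi^2)kp_{\max}\|a\|$. For larger $k$, we have $4\le16kp_{\max}$. Thus, for every $k$,

$$
\|v_k\|\le\|a\|\min(4,\ 17|k|p_{\max}). \tag{11}
$$

Equation (9) and Lemma 2(a), with $m=1$, give

$$
\|F_k\|_{L^2}\le3\|v_k\|\le12\|a\|. \tag{12}
$$

As $\sum_{k\ne0}(4\pi^2k^2)^{-1}=1/12$, the variance is at most $12\|a\|^2$. Using (11) instead, it is at most

$$
\frac{9\|a\|^2}{2\pi^2}\int_0^\infty\min(16x^{-2},\ 289p_{\max}^2)\,dx\le63p_{\max}\|a\|^2 .
$$

Neither this argument nor Lemma 1 used $p_i<1$. ∎

### A.5 Proof of Theorem 3

Scale the outcomes so that $\sigma=1$. Then $f\|a\|^2\le C$ by (C1). Take $m=1$, and divide $[0,1)$ into $J=\lceil N\sqrt f\,\rceil$ equal blocks $\Delta_j=[t_{j-1},t_j)$. Then $J\le N$, $J/N\to0$ and $n/J\to0$. Define

$$
D_j=\sum_{T_i\in\Delta_j}a_i(I_i-p_i),\qquad M_j=\sum_{k\ne0}\frac{e(kU)}{2\pi\mathrm ik}M_k(v_k;\Delta_j).
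$$

The $M_j$ are real martingale differences. We show that they approximate the $D_j$, both in their sum and in their squares, and then apply (M1).

**Step 1: a bound at each frequency.** By (8) and telescoping, the coefficient of $e(kU)/(2\pi\mathrm ik)$ in $D_j-M_j$ is

$$
R_k(v_k;\Delta_j)+b_k\{Z_k(t_j)-Z_k(t_{j-1})\}.
$$

Lemma 2(a) gives $\sum_j\|R_k(v_k;\Delta_j)\|_{L^2}^2\le4\|v_k\|^2J^{-1/2}$.

Let $\beta_k=|b_k|^2\sum_j\|Z_k(t_j)-Z_k(t_{j-1})\|_{L^2}^2$. Lemma 2(b), the trivial bound of two on each increment, and (2) give

$$
\beta_k\le C|b_k|^2\min\Big(J,\ \Lambda_k+\frac{|W_k|^2}J\Big)\le C\|a\|^2\min\Big(\frac J{\Lambda_k},\ 1+\frac{\Lambda_k}J\Big)\le C\|a\|^2\min\Big(1,\frac J{\Lambda_k}\Big).
$$

We need a better bound at low frequencies. Since $\sum_ip_ia_i=0$,

$$
|A_k|=\Big|\sum_ia_i(w_{ik}-2\pi\mathrm ikp_i)\Big|\le Ck^2f^2\sqrt N\|a\| .
$$

For $1\le k\le1/(4p_{\max})$, inequality (10) then gives $\beta_k\le4J|b_k|^2\le Ck^2f^2\|a\|^2$. For larger $k$, this bound follows from the previous one.

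Put $\epsilon_k=\min\{1,\ (1+\Lambda_k)^{-1/16}+J^{-1/2}+J/\Lambda_k\}$. The bounds above, together with (9), (11) and Lemma 2(d), yield

$$
E\Big(D-\sum_jM_j\Big)^2+\sum_jE(D_j-M_j)^2\le\frac Cf\sum_{k\ge1}\frac{\min(k^2f^2,\epsilon_k)}{k^2}. \tag{13}
$$

**Step 2: summing over frequencies.** Fix $K>1$ and $\eta\in(0,1)$. The frequencies $k\le1/(Kf)$ and $k>K/f$ contribute at most $C/K$ to (13). Among the remaining frequencies, $\epsilon_k\to0$ uniformly over those with $\Lambda_k>\eta N$, so these contribute $o(1)$.

If $\Lambda_k\le\eta N$, then at least half of the units have $|w_{ik}|^2\le2\eta$. For these units, $kp_i$ is within $\sqrt\eta/2$ of an integer. For a given unit, this happens for at most $(K/c_0+2)(\sqrt\eta/p_i+1)$ values of $k\le K/f$. Double counting shows that at most $CK(\sqrt\eta/f+1)$ frequencies $k\le K/f$ have $\Lambda_k\le\eta N$. Each contributes at most $Cf$.

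The upper limit of (13) is thus at most $C(1/K+K\sqrt\eta)$. Letting $\eta\to0$ and then $K\to\infty$ shows that (13) tends to zero.

**Step 3: the quadratic variation.** By Theorem 2, $\sum_ia_i^21\{|a_i|\le\epsilon\}I_i$ has variance at most $C\epsilon^2$. Together with (C2), this gives

$$
E\Big|\sum_ia_i^2I_i-1\Big|\to0,\qquad E\max_ia_i^2I_i\to0. \tag{14}
$$

Let $D_j'=\sum_{T_i\in\Delta_j}a_iI_i$. The labels are independent and $\sum_ip_ia_i=0$, so

$$
\sum_jE(D_j'-D_j)^2\le\sum_ia_i^2p_i^2\le p_{\max}\to0.
$$

Let $\Gamma$ be the sum of $|a_ia_l|I_iI_l$ over ordered pairs of distinct units in a common block. Let $\nu_i$ be the total inclusion probability of the block containing unit $i$. That block has at most $\nu_i+1$ selected units. Using $|a_ia_l|\le(a_i^2+a_l^2)/2$, we obtain $\Gamma\le\sum_ia_i^2I_i\nu_i$. Conditioning on the labels gives $E\Gamma\le p_{\max}+n/J\to0$. Moreover,

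$$
\Big|\sum_jD_j'^2-\sum_ia_i^2I_i\Big|\le\Gamma,\qquad\max_jD_j'^2\le\max_ia_i^2I_i+\Gamma .
$$

By (13), (14) and the Cauchy–Schwarz inequality, $\sum_jM_j^2\to1$ in $L^1$ and $E\max_jM_j^2\to0$. Now (M1) and (13) give $D\xrightarrow{d}N(0,1)$ and $ED^2\to1$. Finally,

$$
\sum_{i\in S}\Big(\frac{y_i}{p_i}-\frac{\hat Y}n\Big)^2=\sum_ia_i^2I_i-\frac{D^2}n\xrightarrow{P}1. \qquad ∎
$$

### A.6 Proof of Theorem 4

Scale the outcomes so that $\|a\|=1$. The $p_i$ are bounded away from zero and one, so (C2) implies $\|a\|_\infty\to0$.

From any subsequence, we can extract a further one along which, for every $k$, $|W_k|$ converges in $[0,\infty]$ and $\|v_k\|^2$ converges to a limit $\tau_k\le16$. We work along such a subsequence and extract further ones when needed.

**Step 1: slow and fast frequencies.** Let $\mathcal K$ be the set of $k$ for which $|W_k|$ stays bounded. The identity $w_{k+r}=w_k+w_r+w_kw_r$ gives

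$$
|W_{k+r}-W_k|\le|W_r|+(\Lambda_k\Lambda_r)^{1/2}. \tag{15}
$$

Since $W_{-k}=\overline{W_k}$, the set $\mathcal K$ is a subgroup $q\mathbb Z$. Because $\Lambda_1$ is of order $N$, either $q=0$ or $q\ge2$.

Write $D=D_{\rm fast}+D_{\rm slow}$, where the two parts collect the terms of (3) with $k\notin\mathcal K$ and $k\in\mathcal K$, respectively. Set

$$
\tau=\sum_{k\notin\mathcal K}\frac{\tau_k}{4\pi^2k^2}.
$$

This is positive. Indeed, $|w_{i1}|$ is bounded below, and $\sum_ip_i|a_i-b_1|^2\ge\sigma^2$ is bounded below as well.

For $k\notin\mathcal K$, inequality (2) gives $|b_k|\le(2/|W_k|)^{1/2}\to0$, so $\|v_k\|_\infty\to0$. We claim that

$$
\|v_{k+r}-v_k\|\to0\qquad\text{for }k\notin\mathcal K,\ r\in\mathcal K. \tag{16}
$$

To see this, write

$$
v_{k+r}-v_k=(a-b_{k+r})(w_{k+r}-w_k)-(b_{k+r}-b_k)w_k .
$$

The first term vanishes in norm, since $\|w_{k+r}-w_k\|=\Lambda_r^{1/2}$ is bounded. For the second, use

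$$
(b_{k+r}-b_k)W_k=A_{k+r}-A_k-b_{k+r}(W_{k+r}-W_k)
$$

and $|A_{k+r}-A_k|\le\Lambda_r^{1/2}$. By (2) and (15),

$$
|b_{k+r}-b_k|\Lambda_k^{1/2}\le C\big(|W_k|^{-1/2}+|b_{k+r}|\big)\to0,
$$

where $C$ may depend on $r$. This proves (16).

**Step 2: the fast part is normal.** Fix $m$, and define the real martingale

$$
M_t=\sum_{k\notin\mathcal K}\frac{e(kU)}{2\pi\mathrm ik}M_k(v_k;[0,t]).
$$

By (9), Lemma 2(d) and dominated convergence, $D_{\rm fast}-M_1\to0$ in $L^2$.

Let $M^K$ be the truncation of $M$ to $|k|\le K$. Then $E\langle M-M^K\rangle_1\le C/K$, and the jumps of $M^K$ tend to zero uniformly. Once those jumps are below $\epsilon/2$, any jump of $M$ larger than $\epsilon$ is at most twice the corresponding jump of $M-M^K$. The jump condition in (M2) follows.

The predictable variation of $M^K$ is

$$
\langle M^K\rangle_1=\sum_{k,l}\frac{e((k-l)U)}{4\pi^2kl}\Big\{\Big(\sum_iv_{ik}\bar v_{il}\Big)\int_0^1Z_{k-l}+R_{k-l}(v_k\bar v_l)\Big\},
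$$

where $k,l\notin\mathcal K$ and $|k|,|l|\le K$. The remainders vanish by Lemma 2(a), because $\|v_k\bar v_l\|\le\|v_k\|_\infty\|v_l\|$. The terms with $k-l\notin\mathcal K$ vanish by Lemma 2(c). For $k-l\in\mathcal K$, (16) gives $\sum_iv_{ik}\bar v_{il}\to\tau_k=\tau_l$. Therefore, up to an error that vanishes in $L^1$,

$$
\langle M^K\rangle_1=\int_0^1G_K(X(t))\,dt,\qquad G_K(s)=\sum_{k,l:\ k-l\in\mathcal K}\frac{\tau_k\,e((k-l)s)}{4\pi^2kl}.
$$

We next show that $G_K\to\tau$ in $L^1[0,1]$ as $K\to\infty$. This is immediate if $q=0$. If $q\ge2$, then $G_K\to\sum_{j=1}^{q-1}\tau_j|g_j|^2$ in $L^1[0,1]$, where

$$
g_j(s)=\sum_{k\equiv j\ (\mathrm{mod}\ q)}\frac{e(ks)}{2\pi\mathrm ik}=\frac1q\sum_{r=0}^{q-1}e(-jr/q)\,\psi(s+r/q).
$$

The slopes on the right sum to zero, so $g_j$ is constant between consecutive multiples of $1/q$. Also $g_j(s+1/q)=e(j/q)g_j(s)$. Hence $|g_j|$ is constant almost everywhere, and Parseval's identity gives $\sum_j\tau_j|g_j|^2=\tau$.

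Each $X(t)$ is uniform modulo one, and $E|\langle M\rangle_1-\langle M^K\rangle_1|\le CK^{-1/2}$. It follows that $\langle M\rangle_1\to\tau$ in $L^1$.

Thus (M2) applies. It also applies after conditioning on any sequence of $\mathcal F_0$-events whose probabilities are bounded below, because such conditioning preserves the martingale and both hypotheses. Consequently, for every real $u$ and every fixed $m$,

$$
E\big[e^{\mathrm iuD_{\rm fast}}\mid\mathcal F_0\big]\to e^{-u^2\tau/2}\ \text{ in }L^1,\qquad ED_{\rm fast}^2\to\tau. \tag{17}
$$

**Step 3: the slow part.** If $q=0$, there is no slow part, and we set $\kappa=0$. Otherwise, let $\theta_i\in[-1/2,1/2]$ be the difference between $qp_i$ and a nearest integer. Then $\sum_i\theta_i^2\le\Lambda_q/16$ is bounded, so we may assume that $\sum_ia_i\theta_i\to\kappa$.

For fixed $j$, Taylor's theorem and $\|a\|_\infty\to0$ give $A_{jq}\to2\pi\mathrm ij\kappa$. In addition, $\|aw_{jq}\|\le\|a\|_\infty\Lambda_{jq}^{1/2}\to0$. Applying (8) and Lemma 2(a) with $v=aw_{jq}$, we obtain

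$$
\Big\|F_{jq}-2\pi\mathrm ij\kappa\int_0^1Z_{jq}\Big\|_{L^2}\to0. \tag{18}
$$

By (2), condition (6) holds automatically at the fast frequencies. It therefore holds along the subsequence if and only if $\kappa=0$.

**Step 4: proof of (i).** Here $\kappa=0$, so (12) and (18) give $D_{\rm slow}\to0$ in $L^2$. By (17), $D\xrightarrow{d}N(0,\tau)$ and $\operatorname{Var}(D)\to\tau$.

To identify $\tau$, write

$$
V=\sum_{k\ne0}\frac1{4\pi^2k^2}\Big\{\|aw_k\|^2+2\operatorname{Re}\frac{A_k^2}{W_k-1}\Big\}.
$$

The braces are uniformly bounded by (2). They tend to zero for $k\in\mathcal K$. For $k\notin\mathcal K$, they tend to $\tau_k$, by (5) and $b_k\to0$. Hence $V\to\tau$. Since the initial subsequence was arbitrary, (i) follows.

**Step 5: proof of (ii).** If (6) fails, we may choose the subsequence so that $q\ge2$ and $\kappa\ne0$. Since $D_{\rm slow}$ is bounded in $L^2$, we may also assume that it converges in law to a variable $L$, which has mean zero. We establish the three stated properties of $L$.

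*One-sided bound.* Multiply the term $k=jq$ of $D_{\rm slow}$ by $(1-|j|/H)_+$, where $H$ is a positive integer. By (12), this changes $D_{\rm slow}$ by at most $CH^{-1/2}$ in $L^2$. By (18), the modified sum equals

$$
\frac\kappa q\int_0^1\{\Phi_H(qX(t))-1\}\,dt \tag{19}
$$

up to an error that vanishes in $L^2$. Here $\Phi_H(s)=\sum_j(1-|j|/H)_+e(js)$ is the Fejér kernel, which is non-negative. Letting $H\to\infty$ shows that $qL/\kappa\ge-1$ almost surely.

*Independence.* In (19), replace $t$ by the left end of its cell. The result is $\mathcal F_0$-measurable. By Lemma 2(b), it differs from (19) by at most $C_Hm^{-1/2}$ in $L^2$. Hence (17) gives

$$
\limsup\big|Ee^{\mathrm iuD}-e^{-u^2\tau/2}Ee^{\mathrm iuD_{\rm slow}}\big|\le C|u|\big(H^{-1/2}+C_Hm^{-1/2}\big).
$$

Let $m\to\infty$ and then $H\to\infty$. This shows that $D$ converges in law to $G+L$, where $G\sim N(0,\tau)$ is independent of $L$.

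*Non-degeneracy.* Let $\phi=\int_0^1Z_q$, so that $|\phi|\le1$. By (18),

$$
E\big[D_{\rm slow}\,\overline{e(qU)\phi}\,\big]=\frac\kappa qE|\phi|^2+o(1). \tag{20}
$$

We bound $E|\phi|^2$ below by the variance of the first-order terms in its Hoeffding decomposition. Put $P_i(t)=\prod_{l\ne i}(1+tw_{lq})$. Then

$$
E[\phi\mid T_i]=\int_0^1P_i+w_{iq}\int_{T_i}^1P_i .
$$

For $t\le1/4$, we have $|\sum_{l\ne i}\log(1+tw_{lq})|\le t(|W_q|+2)+t^2\Lambda_q$. Since $W_q$ and $\Lambda_q$ are bounded, there is a fixed $t_0>0$ such that $\operatorname{Re}P_i\ge1/2$ on $[0,t_0]$ for all $i$.

The variance of a variable is half the mean squared difference of two independent copies. Restricting both copies of $T_i$ to $[0,t_0]$ gives

$$
E|\phi|^2\ge\sum_i\operatorname{Var}\big(E[\phi\mid T_i]\big)\ge\frac{t_0^4}{48}\Lambda_q\ge\frac{t_0^4}{3}\kappa^2+o(1).
$$

The last step uses $\Lambda_q\ge16\sum_i\theta_i^2\ge16(\sum_ia_i\theta_i)^2$. Thus (20) stays away from zero. If $L$ were degenerate, $D_{\rm slow}$ would tend to zero in $L^1$, which is a contradiction.

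Finally, suppose that $G+L$ were normal. Dividing characteristic functions would show that $L$ is normal or degenerate. Neither is possible for a non-degenerate variable that is bounded on one side. ∎

### A.7 Proof of Proposition 1

Again take $\|a\|=1$. By the proof of Theorem 4, $V$ is bounded away from zero, so it suffices to show that $\hat V-V\xrightarrow{P}0$. We have $\hat a_i=a_i-D/n$, and $D=O_P(1)$ by Theorem 2.

The sum $\sum_{i\in S}a_i^2(1-p_i)$ is unbiased for the first term of (7). Its variance is at most $12\sum_ia_i^4\to0$. Replacing $a_i$ by $\hat a_i$ changes it by $O_P(n^{-1/2})$.

For the series, write

$$
\hat A_k-A_k=\sum_i\frac{a_iw_{ik}}{p_i}(I_i-p_i)-\frac Dn\sum_{i\in S}\frac{w_{ik}}{p_i}.
$$

Apply Theorem 2 to the real and imaginary parts of the first term. Its second moment is at most $C\|a\|_\infty^2\Lambda_k$. The second term is at most $C|D|(\Lambda_k/N)^{1/2}$ in absolute value. Since $\Lambda_k\le2|W_k-1|$,

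$$
\sum_{k\ge1}\frac{|\hat A_k-A_k|^2}{k^2|W_k-1|}=O_P\big(\|a\|_\infty^2+N^{-1}\big),\qquad\sum_{k\ge1}\frac{|A_k|^2}{k^2|W_k-1|}\le C.
$$

The inequality $|\hat A_k^2-A_k^2|\le|\hat A_k-A_k|^2+2|A_k||\hat A_k-A_k|$ and the Cauchy–Schwarz inequality complete the proof. ∎
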